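\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\vspace{.2cm}}
\newcommand{\Pf}{\noindent {\bf Proof:} }
\newcommand{\Rk}{\noindent {\bf Remark} }
\newcommand{\pt}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\alim}{\mbox{\rm a-}\!\lim}
\newcommand{\kh}{\hat{k}}
\newcommand{\Rh}{\hat{R}}

\begin{document}

\title{A Short Proof of the Hitchin-Thorpe Inequality for Einstein $4$-Manifolds with Fibered Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inequality of Dai and Wei for noncompact Einstein $4$-manifolds with fibered cusp or fibered boundary ends. The boundary terms of the index formulas are never computed. Instead, the Gauss-Bonnet-Chern formula is read as a differential inequality for the $L^2$ norm of the curvature, and this inequality forces them to vanish at infinity.
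\end{abstract}

\section{Introduction}

In dimension four, an Einstein metric restricts the topology of the manifold that carries it. The basic restriction is due to Thorpe \cite{t} and Hitchin \cite{h}: the Euler number and the signature of a closed oriented Einstein $4$-manifold satisfy $\chi\geq\frac32|\tau|$.

On a noncompact manifold the geometry at infinity contributes to the inequality. Nakajima \cite{n} found the contribution of an asymptotically locally Euclidean end. Dai and Wei \cite{dw} treated ends that are modelled on a fibration, as those of the Taub-NUT and Euclidean Schwarzschild metrics are. The purpose of this note is to give a simpler proof of their theorem.

Let $M$ be the interior of a compact, connected, oriented $4$-manifold whose boundary $\Sigma$ is the total space of a fibration of closed manifolds
\[ F\to\Sigma\stackrel{\pi}{\to}B . \]
Let $x$ be a boundary defining function, $g_B$ a metric on $B$, and $g_F$ a family of metrics on the fibers. The two model geometries are the fibered boundary and the fibered cusp,
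\[ \frac{dx^2}{x^4}+\frac{\pi^*g_B}{x^2}+g_F
\qquad\mbox{and}\qquad
\frac{dx^2}{x^2}+\pi^*g_B+x^2g_F . \]
The perturbations allowed are exactly those of \cite{dw}; they are recalled in Definition \ref{def}. The contribution from infinity is the adiabatic limit (Cf. \cite{bc,d})
\[ \alim\eta=\lim_{x\to0}\eta(x^{-2}\pi^*g_B+g_F) \]
of the eta invariant of the signature operator on $\Sigma$.

\begin{theo}[Dai-Wei]\label{main}
Let $g$ be a complete Einstein metric on $M$, asymptotic either to a fibered cusp, or to a fibered boundary with $\dim F>0$. Then
\[ \chi(M)\geq\frac32\left|\tau(M)+\frac12\,\alim\eta\right| . \]
Equality holds if and only if $g$ is Calabi-Yau.
\end{theo}

\Rk Here Calabi-Yau means that the restricted holonomy lies in $SU(2)$, that is, the universal cover is Ricci flat K\"ahler for one of its orientations. This is the conclusion of the argument of Hitchin invoked in \cite{dw}. One cannot require $M$ itself to be K\"ahler; see Example \ref{flat}.
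\medskip

Dai and Wei exhaust $M$ by compact domains, apply the index formulas for manifolds with boundary, and study the limits of the Chern-Simons boundary terms. For this they use Vaillant's results \cite{v} on connections on rescaled tangent bundles, a computation of the curvature forms of the model, and a perturbation lemma. The Einstein equation plays no part in that analysis. As Zerouali \cite{z} pointed out, the boundary terms then need not tend to zero, a counterexample being the product metric on $\mathbb R^2\times S^2$. He proved that they do under conditions on the dimension of the fiber and on the first order part of the perturbation. Cibotaru and Moroianu \cite{cm} computed the limit of the Gauss-Bonnet term, and Chen and Li \cite{cl} proved the inequality for Ricci flat manifolds under assumptions on curvature decay and holonomy.

We keep the exhaustion, but use the Einstein equation from the start. Let $E(t)$ be the integral of $|\Rm|^2$ over the domain $\{x\geq e^{-t}\}$. For an Einstein metric, $E(t)$ equals $8\pi^2\chi(M)$ up to a boundary term. In dimension four this term is at most linear in the curvature, so the Cauchy-Schwarz inequality gives
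\[ E\leq C+C\sqrt{E'} . \]
An unbounded solution would blow up in finite time. Hence $E$ is bounded, and from this the boundary terms tend to zero. The only estimates needed for this step are for the volume and the second fundamental form of the level sets of $x$. Both kinds of ends, all fibers, and the perturbation are handled together, so Theorem \ref{main} is obtained in its original generality.

Estimating boundary terms by the volume of the boundary goes back to Cheeger and Gromov \cite{cg}, who assumed bounded curvature. The idea of using the Gauss-Bonnet-Chern formula to control the $L^2$ curvature of an Einstein domain by the curvature near its boundary is due to Cheeger and Tian \cite{ct}. Our differential inequality is an elementary variant of it and needs no regularity or collapsing theory. A comparison of the eta invariants of level sets with those of a nearby model metric, as in Section 4, also appears in \cite{cl}.

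Section 2 collects the classical formulas that we use. Section 3 contains the differential inequality, Section 4 identifies the limit of the eta invariants, and Section 5 finishes the proof.

\section{Boundary terms in the index formulas}

We write $\Rm$ for the curvature operator on $\Lambda^2$, $W^\pm$ for the two halves of the Weyl curvature, and $S$ for the scalar curvature. For an Einstein metric,
\begin{equation}\label{rm}
|\Rm|^2=|W^+|^2+|W^-|^2+\frac{S^2}{24} .
\end{equation}
The eta invariant is normalized as in \cite{dw}, so it is twice that of \cite{aps}. It is unchanged when the metric is multiplied by a constant.

Let $X$ be a compact oriented Einstein $4$-manifold with boundary. The formulas of Chern \cite{ch} and of Atiyah, Patodi and Singer \cite{aps}, in the form valid for a metric that is not a product near the boundary \cite{g,egh}, read
\begin{align}
8\pi^2\chi(X)&=\int_X|\Rm|^2+\beta_1, \label{gb}\\
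12\pi^2\Big(\tau(X)+\frac12\eta(\pt X)\Big)&=\int_X\big(|W^+|^2-|W^-|^2\big)+\beta_2 . \label{sig}
\end{align}
Here $\beta_1$ and $\beta_2$ are integrals over $\pt X$ of universal linear combinations of the forms
\[ \epsilon_{abcd}\,A^a_b\wedge\Omega^c_d,\qquad
\epsilon_{abcd}\,A^a_b\wedge A^c_e\wedge A^e_d,\qquad
\Tr(A\wedge\Omega), \]
where $\Omega$ is the curvature form of $X$, and $A$ is the second fundamental form of $\pt X$ viewed as a matrix of $1$-forms. We use only the resulting bound
\begin{equation}\label{beta}
|\beta_1|+|\beta_2|\leq C\int_{\pt X}\big(|A|\,|\Rm|+|A|^3\big),
\end{equation}
in which $C$ is universal.

We also need the standard variation formula for the eta invariant, in the form of an estimate.

\begin{lem}\label{var}
Let $k$ and $\kh$ be metrics on a closed oriented $3$-manifold $\Sigma$, with Levi-Civita connections $\nabla,\hat\nabla$ and curvature forms $R,\Rh$. Put $\theta=\nabla-\hat\nabla$. Then, with a universal constant $C$ and norms taken with respect to $k$,
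\[ |\eta(k)-\eta(\kh)|\leq C\int_\Sigma\Big(|\theta|\,\big(|R|+|\Rh|\big)+|\theta|^3\Big)\,d\vol_k . \]
\end{lem}

\Pf Give $[0,1]\times\Sigma$ a metric equal to $ds^2+\kh$ near $s=0$ and to $ds^2+k$ near $s=1$. Its signature is zero, so by the signature theorem of \cite{aps}, $\eta(k)-\eta(\kh)$ is a universal multiple of $\int\Tr(\Omega\wedge\Omega)$. By Stokes' theorem, this integral can be computed with any linear connection that agrees with the Levi-Civita connection near the boundary. Choose the one for which $\pt_s$ is parallel and which is $\hat\nabla+u(s)\theta$ on $T\Sigma$, where $u=0$ near $s=0$ and $u=1$ near $s=1$. The integral becomes
\[ \pm2\int_0^1\!\!\int_\Sigma\Tr(\theta\wedge R_u)\,du,\qquad
R_u=uR+(1-u)\Rh-u(1-u)\,\theta\wedge\theta, \]
and the estimate follows. \qed

\section{Einstein metrics with fibered ends}

Identify a neighborhood of infinity with $(0,x_0]\times\Sigma$, and extend $g_F$ by zero on a horizontal distribution. Cover $\Sigma$ by finitely many relatively compact charts $(y,z)$, where $y$ denotes coordinates on $B$ and $z$ coordinates along the fibers. Put $f=\dim F$.

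\begin{defn}[\cite{dw}]\label{def}
A metric is asymptotic to a fibered boundary if near infinity it has the form
\[ \frac{dx^2}{x^4}+\frac{\pi^*g_B}{x^2}+g_F+xa_1, \]
where $a_1$ is a quadratic form in $dy/x$ and $dz$ whose coefficients are smooth up to $x=0$. It is asymptotic to a fibered cusp if near infinity it is $x^2$ times a metric of this form.
\end{defn}

From now on $g$ is as in Theorem \ref{main}. With $t=-\log x$, both cases can be written as
\begin{equation}\label{form}
g=N^2(dt^2+k),\qquad k=\kh+x\alpha,\qquad \kh=\pi^*g_B+x^2g_F,
\end{equation}
where $\alpha=x^2a_1$, $N=1$ for a cusp, and $N=e^t$ for a fibered boundary. Thus $k$ and $\kh$ are metrics on $\Sigma$ that depend on $t$. The definition gives the following property.
\begin{itemize}
\item[$(*)$] In the coframe $(dy,\,x\,dz)$, the matrices of $k$, $\kh$ and $\alpha$ are smooth functions of $(x,y,z)$ up to $x=0$. Those of $k$ and $\kh$ are positive definite up to $x=0$.
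\end{itemize}

Let $M_t=M\setminus\{x<e^{-t}\}$. It has the same Euler number and signature as $M$, and the metric on its boundary is $N^2k$. Let $A$ be the second fundamental form of $\pt M_t$ in $(M,g)$, and define two functions on $\pt M_t=\Sigma$ by
\[ \kappa=N|A|_g,\qquad \rho=N^2|\Rm|_g . \]
We write $\|\cdot\|_p$ for the $L^p$ norm on $(\Sigma,k)$. All limits are taken as $t\to\infty$, and constants are independent of $t$.

\begin{lem}\label{first}
We have $\vol(\Sigma,k)=O(x^f)$ and $\|\kappa\|_2^2+\|\kappa\|_3^3=O(x)$.
\end{lem}

\Pf The volume bound is immediate from $(*)$. By (\ref{form}),
\[ \kappa=\Big|\frac12\pt_tk+(\pt_t\log N)\,k\Big|_k . \]
The derivative $\pt_t=-x\pt_x$ sends $dy$ to $0$, sends $x\,dz$ to $-x\,dz$, and sends each coefficient of $k$ to a function that is $O(x)$. Hence $\kappa=O(1)$, which suffices if $f\geq1$. If $f=0$, then $N=1$ by hypothesis and there are no $dz$ terms, so $\kappa=O(x)$. \qed

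Set $E(t)=\int_{M_t}|\Rm|^2\,d\vol_g$. Since $d\vol_g=N^4\,dt\,d\vol_k$, we have
\[ E'(t)=\|\rho\|_2^2 . \]
Apply (\ref{beta}) to $X=M_t$. The powers of $N$ cancel, and the Cauchy-Schwarz inequality and Lemma \ref{first} give
\begin{equation}\label{key}
|\beta_1|+|\beta_2|\leq C\int_\Sigma(\kappa\rho+\kappa^3)\,d\vol_k
\leq C\Big(\sqrt{x\,E'(t)}+x\Big).
\end{equation}

\begin{prop}\label{energy}
The curvature of $g$ is square integrable, and $\|\rho\|_2\to0$.
\end{prop}

\Pf By (\ref{gb}) and (\ref{key}), there is a constant $C>0$ such that
\[ E\leq C+C\sqrt{E'} \]
for all large $t$. If the nondecreasing function $E$ were unbounded, then eventually $E\leq2C\sqrt{E'}$, that is,
\[ \Big(\frac1E\Big)'\leq-\frac1{4C^2} . \]
This is impossible for a positive function on a half line. So $E$ is bounded, and therefore $\liminf E'=0$.

By $(*)$, the coefficients of $g$ and $g^{-1}$ and the volume density, in the coordinates $(x,y,z)$, are integer powers of $x$ times functions smooth up to $x=0$. The same is then true of $E'$. By Taylor's theorem $E'$ has a limit in $[0,\infty]$, and this limit must be $0$. \qed

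By (\ref{key}) and Proposition \ref{energy}, both $\beta_1$ and $\beta_2$ tend to zero. By (\ref{rm}), the interior integrals in (\ref{gb}) and (\ref{sig}) converge. Since $\eta(\pt M_t)=\eta(k)$, we have proved the following.

\begin{theo}\label{index}
The limit of $\eta(k)$ exists, and
\begin{align*}
8\pi^2\chi(M)&=\int_M\Big(|W^+|^2+|W^-|^2+\frac{S^2}{24}\Big),\\
12\pi^2\Big(\tau(M)+\frac12\lim\eta(k)\Big)&=\int_M\big(|W^+|^2-|W^-|^2\big).
\end{align*}
\end{theo}

\section{The limit of the eta invariant}

By scale invariance, $\alim\eta$ is the limit of $\eta(\kh)$. It remains to see that the perturbation $x\alpha$ does not change this limit.

\begin{prop}\label{eta}
We have $\eta(k)-\eta(\kh)\to0$. Hence $\lim\eta(k)=\alim\eta$.
\end{prop}

\Pf We show that the right hand side in Lemma \ref{var} tends to zero. If $f=0$ this is clear, because then $\kh$ is fixed and $k\to\kh$ smoothly. Assume $f\geq1$.

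For fixed $x$, use the coordinates $(y,w)$ with $w=xz$. The matrices of $k$, $\kh$ and $\alpha$ are then those in $(*)$, and each derivative costs at most a factor $x^{-1}$. Thus
\[ \pt^jk,\ \pt^j\kh=O(x^{-j}),\qquad \pt^j(k-\kh)=O(x^{1-j}),\qquad j=0,1,2 . \]
The Christoffel symbols are linear in the first derivatives of the metric, and the curvature is a sum of terms linear in the second derivatives or quadratic in the first. In both cases the coefficients are smooth functions of the metric. Hence
\begin{equation}\label{diff}
|\theta|=O(1),\qquad |R-\Rh|=O(x^{-1}).
\end{equation}
As $\vol(\Sigma,k)\to0$, it is now enough to show that $\|R\|_1\to0$ and $\|\Rh\|_1\to0$.

The Gauss equation gives $|R|\leq C(\rho+\kappa^2)$. By Lemma \ref{first} and Proposition \ref{energy},
\[ \|R\|_1\leq C\big(\vol(\Sigma,k)^{1/2}\,\|\rho\|_2+\|\kappa\|_2^2\big)\to0 . \]
If $f\geq2$, then (\ref{diff}) gives $\|\Rh\|_1\leq\|R\|_1+O(x^{f-1})\to0$.

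If $f=1$, choose $z$ to be $g_F$-arclength along the fibers. Then $g_F=(dz+c_a\,dy^a)^2$ with smooth functions $c_a(y,z)$, and
\[ \kh_{ww}=1,\qquad \kh_{wa}=x\,c_a,\qquad \kh_{ab}=(g_B)_{ab}(y)+x^2c_ac_b . \]
All first and second derivatives of these functions in $(y,w)$ are bounded, except possibly $\pt_w^2\kh_{wa}$. That derivative could occur only in a component $\Rh_{ijlm}$ with three indices equal to $w$, and such components vanish by skew symmetry. So $\Rh$ is bounded, and $\|\Rh\|_1=O(x)$. \qed

\section{Proof of the theorem}

Add and subtract the two formulas of Theorem \ref{index}, and use Proposition \ref{eta}. This gives
\begin{equation}\label{final}
\chi(M)\pm\frac32\Big(\tau(M)+\frac12\,\alim\eta\Big)
=\frac1{4\pi^2}\int_M\Big(|W^\pm|^2+\frac{S^2}{48}\Big)\geq0,
\end{equation}
which is the inequality of Theorem \ref{main}.

Equality holds exactly when $S=0$ and one of $W^\pm$ vanishes identically. We conclude as in \cite{h}. For an Einstein metric the curvature of the bundle $\Lambda^\pm$ is given by $W^\pm+S/12$. So in the case of equality $g$ is Ricci flat and one of the bundles $\Lambda^\pm$ is flat. On the universal cover that bundle is trivialized by parallel forms, which define a hyperk\"ahler structure. Conversely, a Ricci flat K\"ahler surface has $S=0$ and $W^+=0$ in its complex orientation \cite{b}, so one of the two integrals in (\ref{final}) vanishes. This proves Theorem \ref{main}. \qed

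The passage to the universal cover in the equality case cannot be avoided.

\begin{ex}\label{flat}\rm
Let $M$ be the quotient of the flat manifold $\mathbb R\times(\mathbb R/\mathbb Z)^3$ by the commuting involutions
\[ (s,u,v,w)\mapsto(-s,u+\tfrac12,-v,w),\qquad
(s,u,v,w)\mapsto(-s,u,v+\tfrac12,-w). \]
They generate a free, orientation preserving action of $\mathbb Z_2\times\mathbb Z_2$. The quotient is flat and has one cylindrical end, which is a fibered boundary with $B$ a point. By (\ref{final}), equality holds in Theorem \ref{main}. However, $ds,du,dv,dw$ transform by four distinct real characters of the group. So $M$ has no nonzero parallel $2$-form, and its metric is not K\"ahler for either orientation.
\end{ex}

\end{document}
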